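\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\intd}{\mathrm{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\allowdisplaybreaks

\begin{document}

\title{Crofton Formulae for All Tensor-Valued Curvature Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
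We determine the Crofton integrals of all translation invariant, tensor-valued curvature measures of convex bodies. The tensors may have any symmetry type, and the intersecting flat may carry any polynomial weight. Only locality, continuity and covariance are assumed: we show that these properties imply smoothness, which also proves a density conjecture of Schuhmacher and Wannerer. When the measures are expressed through Hermite polynomials, the intrinsic and the extrinsic formulae coincide, the coefficients contain no sums, and the unweighted formula has two terms. Finally, we diagonalize the Crofton operator. For curvature measures of degree $j$ and flats of dimension $k<n$, it is injective if and only if $k\ge 2j+2$.
\end{abstract}

\maketitle

\section{Introduction}

For a convex body $K$ in $\R^n$, $n\ge2$, the \emph{classical Crofton formula}
\begin{equation}\label{classical}
\int_{A(n,k)}V_j(K\cap E)\,\mu_k(\intd E)=\alpha_{njk}V_{n-k+j}(K),\qquad 0\le j\le k\le n,
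\end{equation}
recovers intrinsic volumes of $K$ from those of its sections with $k$-flats (see \cite[(4.59)]{Schneider14}). Federer \cite{Federer} showed that it remains true for his curvature measures. For the tensor-valued analogues of the intrinsic volumes, the \emph{Minkowski tensors}, Crofton formulae were found by Hug, Schneider and Schuster \cite{HSS} and, by algebraic methods, by Bernig and Hug \cite{BH}.

Hug and Weis \cite{HW1} treated the local and the tensorial extension together. Their main result \cite[Theorem~2]{HW1} evaluates
\begin{equation}\label{HWintegral}
\int_{A(n,k)}Q(E)^i\,\phi^{r,s,0}_{j,E}(K\cap E,\beta\cap E)\,\mu_k(\intd E),
\end{equation}
where $Q(E)$ is the metric tensor of $E$ and $\phi^{r,s,0}_{j,E}$ is a \emph{tensorial curvature measure} formed inside $E$ (the intrinsic case). The coefficients in their formula are double sums. For measures formed in $\R^n$ (the extrinsic case) they settled $j=k-1$. Later they obtained the unweighted extrinsic formulae for all $j$, with coefficients in product form \cite{HW2,HW3}, and deduced global versions \cite{HW4}. All these results concern particular measures with values in the symmetric tensors.

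There are many other tensor-valued curvature measures. Saienko \cite{Saienko} classified the \emph{smooth} ones, which are given by differential forms on the normal cycle, and found symmetry types with up to about $n/2$ rows. To our knowledge, Crofton formulae for these types have not been available. It has also been unknown whether smoothness is a restriction. Schuhmacher and Wannerer \cite[Conjecture~1.2]{SW} conjectured that the smooth curvature measures are dense among the continuous translation invariant ones. They proved this in the degrees $0$ and $n-2$, the degrees $n-1$ and $n$ being simpler, and they singled out the characterization of tensor-valued curvature measures without smoothness as an open problem. For area measures, the corresponding problem was solved by Knoerr \cite{Knoerr}.

The aim of this article is a Crofton formula without restrictions on the curvature measure or on the weight. We prove three results.
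\begin{enumerate}
\item We introduce \emph{Hermite curvature measures}, which do not depend on the ambient space, and compute their Crofton integrals for all $j\le k$ and all polynomial weights (Theorem~\ref{thm:main}). For the weight $Q(E)^i$ in \eqref{HWintegral} the formula has at most $2(i+1)$ terms, whatever the rank and type of the tensor, and its coefficients contain no sums (Theorem~\ref{thm:Q}).
\item Every continuous, translation invariant, tensor-valued curvature measure has Hermite curvature measures as its components (Theorem~\ref{thm:char}). Hence our formulae are exhaustive, and the density conjecture holds in all degrees.
\item The Crofton operator is diagonalized, and its kernel and range are determined (Theorem~\ref{thm:diag} and Corollary~\ref{cor:inj}).
\end{enumerate}
We do not treat those measures of \cite{HW2,HW3} which exist only on polytopes, and we do not prove the stronger irreducibility conjecture \cite[Conjecture~1.3]{SW}.

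Several ideas come from earlier work. The Gaussian computation behind (1) was suggested by the description of valuations through the Fourier transform due to Faifman and Wannerer \cite{FW}. In (2) we test continuity on polytopes approximating a paraboloid, as Hug and Schneider \cite{HS} did for local tensor valuations. The resulting condition, being quadratic in Pl\"ucker coordinates, appears for angular curvature measures in work of Wannerer \cite{Wannerer}. The symmetry types in (3) are those of \cite{Saienko}, and highest weight vectors were used for related computations with valuations by Kotrbat\'y and Wannerer \cite{KW22}.

Section~\ref{sec:tools} contains the notation and the Hermite curvature measures. All results are stated in Section~\ref{sec:results}. The Crofton formulae are proved in Section~\ref{sec:proofs}, the characterization in Section~\ref{sec:char}, and the diagonal form in Section~\ref{sec:diag}.

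\section{Some Basic Tools}\label{sec:tools}

Let $e_1,\dots,e_n$ be the standard basis of $\R^n$. The scalar product $\langle\cdot,\cdot\rangle$ is extended bilinearly to $\Lambda^p\C^n$. We put $\omega_d:=2\pi^{d/2}/\Gamma(d/2)$ and $(c)_l:=\Gamma(c+l)/\Gamma(c)$. The space of convex bodies is $\cK^n$, and $\beta$ always denotes a Borel subset of $\R^n$. A polytope $P$ has the set $\cF_j(P)$ of $j$-faces and the normal cone $N(P,F)$ at a face $F$. Integrals over cones and subspaces refer to the Hausdorff measure $\cH^d$ of the appropriate dimension.

The Grassmannian $G(n,k)$ carries the invariant probability measure $\nu_k$. The measure $\mu_k$ on the affine Grassmannian $A(n,k)$ is the image of $\cH^{n-k}(\intd t)\,\nu_k(\intd L)$ under $(L,t)\mapsto L+t$, $t\in L^\perp$, and $L(E)$ is the direction space of $E$. For a subspace $F$, we write $p_F$ for the orthogonal projection onto $F$, which also acts on $\Lambda^p\C^n$, and $e_F$ for a unit simple multivector spanning $F$. In such expressions a face stands for its direction space. The space $\T^p$ of symmetric tensors is identified with the space of homogeneous polynomials of degree $p$ in a vector $a$. Thus $Q=\|a\|^2$ and $Q(E)=\|p_{L(E)}a\|^2$.

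\subsection{Curvature Measures}

Following \cite{SW}, a \emph{curvature measure} $\Phi$ assigns to each $K\in\cK^n$ a complex Borel measure $\Phi(K,\cdot)$ on $\R^n$ such that
\begin{itemize}
\item $\Phi(K,\cdot)$ depends weakly continuously on $K$;
\item $\Phi(K+x,\beta+x)=\Phi(K,\beta)$ for $x\in\R^n$;
\item $\Phi(K,\cdot)=\Phi(K',\cdot)$ on every open set $U$ with $K\cap U=K'\cap U$.
\end{itemize}
We set $\Phi(\emptyset,\cdot):=0$. Integrating a smooth, translation invariant $(n-1)$-form on $\R^n\times\Sn$ over the part of the normal cycle above $\beta$ gives a curvature measure (see \cite[Lemma~2.2]{SW}). The sums of such a measure and a multiple of $\cH^n(K\cap\beta)$ are called \emph{smooth}.

We need the following facts from the work of Kiderlen and Weil \cite{KiW,Weil} (see \cite[Section~3]{SW}). The measure $\Phi(K,\cdot)$ is concentrated on $K$. Each $\Phi$ is uniquely a sum of curvature measures which are homogeneous of the degrees $0,\dots,n$. If $\Phi$ has degree $j$, then for polytopes
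\begin{equation}\label{KW}
\Phi(P,\beta)=\sum_{F\in\cF_j(P)}\varphi(N(P,F))\,\cH^j(F\cap\beta),
\end{equation}
where $\varphi$ is a uniquely determined valuation on the polyhedral cones of dimension at most $n-j$ which vanishes on cones of smaller dimension. Moreover, by the uniform boundedness principle, the total variation of $\Phi(K,\cdot)$ is bounded on the bodies in a fixed ball. For $j<n$, we say that $\Phi$ has the \emph{density} $f$ if
\[
\varphi(N)=\int_{N\cap\Sn}f(u,F)\,\cH^{n-j-1}(\intd u)\qquad\text{for } N\subset F^\perp,\ F\in G(n,j).
\]
A continuous density is unique.

The group $O(n)$ acts by $(\vartheta\Phi)(K,\beta):=\Phi(\vartheta^{-1}K,\vartheta^{-1}\beta)$. We call $\Phi$ \emph{tensorial} if its orbit spans a space of finite dimension. Equivalently, $\Phi$ is a component of a \emph{covariant} curvature measure $\Phi'$ with values in a finite-dimensional continuous representation $T$ of $O(n)$, that is, one with $\Phi'(\vartheta K,\vartheta\beta)=\vartheta\Phi'(K,\beta)$. Since $SO(n)$ has index two, components of $SO(n)$ covariant measures are tensorial as well. The space of tensorial curvature measures of degree $j$ is denoted by $\cC_j$.

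\subsection{Double Forms}

Let $\cD^p:=\Lambda^p\C^n\otimes\Lambda^p\C^n$. The sum $\cD:=\bigoplus_p\cD^p$ is a commutative algebra with the product
\[
(\zeta\otimes\zeta')\wedge(\eta\otimes\eta'):=(\zeta\wedge\eta)\otimes(\zeta'\wedge\eta').
\]
Matrices, such as the identity $I=\sum_\alpha e_\alpha\otimes e_\alpha$, are elements of $\cD^1$, and $\Sigma^{\wedge q}$ is a power in $\cD$. We evaluate $A\in\cD$ at a subspace $F$ by linear extension of $(\zeta\otimes\zeta')(F):=\langle p_F\zeta,\zeta'\rangle$. For $A\in\cD^j$ and $F\in G(n,j)$ we have $A(F)=\langle A,e_F\otimes e_F\rangle$; such functions of $F$ are called \emph{Pl\"ucker quadrics}. For $A\in\cD^p$ and $F\in G(n,m)$, an orthonormal basis adapted to $F$ shows that
\begin{align}
(I\wedge A)(F)&=(m-p)A(F),\label{ruleI}\\
((b\otimes y)\wedge A)(F)&=((y\otimes b)\wedge A)(F)=0\qquad\text{if } y\perp F,\label{ruley}\\
((e_{L^\perp}\otimes e_{L^\perp})\wedge A)(F)&=[F,L]^2A(F\cap L),\qquad [F,L]:=\|p_Fe_{L^\perp}\|.\label{ruleL}
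\end{align}

\subsection{Hermite Curvature Measures}

Let $\gamma_S$ be the centered Gaussian density on $\R^n$ with covariance matrix $S$, and $\gamma:=\gamma_I$. A \emph{symbol} is a polynomial map $\sigma:\R^n\to\cD$. Its variable is called $\xi$, and $\partial_\alpha:=\partial/\partial\xi_\alpha$. Replacing $\xi$ by $D:=-\nabla_y$ gives an operator $\sigma(D)$ on functions of $y\in\R^n$. For a polytope $P$ and $j\in\{0,\dots,n\}$ we define
\[
\Psi_j[\sigma](P,\beta):=(2\pi)^{j/2}\sum_{F\in\cF_j(P)}\cH^j(F\cap\beta)\int_{N(P,F)}(\sigma(D)\gamma)(y)(F)\,\intd y .
\]
The \emph{Hermite curvature tensors} are the polynomials in $a\in\R^n$ and $\zeta\in\Lambda^p\R^n$ given by
\[
\Psi_j^{s,p}:=\Psi_j\bigl[\langle a,\xi\rangle^s\,\zeta\otimes\zeta\bigr],\qquad
\widehat\Psi_j^{s,p+1}:=\Psi_j\bigl[\langle a,\xi\rangle^s\,(a\wedge\zeta)\otimes(a\wedge\zeta)\bigr].
\]
For $p=0$ we take $\zeta=1$. Since $\langle p_F\zeta,\zeta'\rangle$ is symmetric, the components of the tensors $\Psi_j^{s,p}$ span the space of all $\Psi_j[\sigma]$.

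\begin{lemma}\label{lem:hermite}
{\rm(a)} Each $\Psi_j[\sigma]$ extends to a smooth curvature measure in $\cC_j$. For $j<n$, these measures are exactly the ones with a density $f(u,F)=A(u)(F)$, where $A:\R^n\to\cD^j$ is a polynomial.

{\rm(b)} If $K\subset E\in A(n,k)$, then the value of $\Psi^{s,p}_j(K,\beta)$ at $(a,\zeta)$ equals the value at $(p_{L(E)}a,p_{L(E)}\zeta)$ of the same tensor formed in $E$.
\end{lemma}

\begin{proof}
(a) The case $j=n$ is clear. We have $\sigma(D)\gamma=(e^{-\Delta/2}\sigma)\gamma$, and $e^{-\Delta/2}$ is a bijection of the symbols which fixes the harmonic ones. For a homogeneous polynomial $\chi$ of degree $s$ and a cone $N$ of dimension $n-j\ge1$, polar coordinates give
\begin{equation}\label{polar}
(2\pi)^{j/2}\int_N\chi\gamma\,\intd y=\frac{(2\pi)^{s/2}}{\omega_{n-j+s}}\int_{N\cap\Sn}\chi\,\intd\cH^{n-j-1}.
\end{equation}
Together with \eqref{ruleI}, this identifies the densities. For $A=\chi\,\zeta\otimes\zeta'$ with $\zeta,\zeta'\in\Lambda^j\C^n$, consider the $(n-1)$-form $\chi(u)\,\zeta(\intd x)\wedge\det(\zeta',u,\intd u,\dots,\intd u)$, where $\zeta$ is read as a constant $j$-form. The normal cycle of $P$ consists of the pieces $F\times(N(P,F)\cap\Sn)$. The form vanishes on a piece with $\dim F\ne j$. On the others it is $A(u)(F)$ times the volume form, up to a non-zero factor depending only on $n$ and $j$. This yields the extension, which is tensorial because $\vartheta\Psi_j[\sigma]=\Psi_j[\vartheta\sigma]$.

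(b) By continuity we may assume that $K$ is a polytope. Put $L:=L(E)$. Each normal cone is the orthogonal sum of $L^\perp$ and the normal cone in $E$. Now $\sum_s\langle a,D\rangle^s\gamma(y)/s!=\gamma(y-a)$, and integration over $L^\perp$ turns this function into the standard Gaussian density of $L$ centered at $p_La$.
\end{proof}

In the normalization of \cite{HW1}, the measure $\phi_j^{0,s,\eps}$ with $j<n$ and $\eps\in\{0,1\}$ has the density $Q(F)^\eps\langle a,u\rangle^s$. From $\gamma(y-a)=e^{\langle a,y\rangle-Q/2}\gamma(y)$ and \eqref{polar} we obtain
\begin{equation}\label{convert}
\phi_j^{0,s,0}=\frac{\omega_{n-j+s}}{(2\pi)^{s/2}}\sum_{z=0}^{\lfloor s/2\rfloor}\frac{s!}{2^zz!(s-2z)!}\,Q^z\Psi_j^{s-2z,0}.
\end{equation}
The same triangular relation links $\phi_j^{0,s,1}$ to the tensors $\widehat\Psi_j^{s-2z,1}$. By Lemma~\ref{lem:hermite}(b), the intrinsic measure $\phi^{0,s,0}_{j,E}$ is obtained by replacing $n$ by $k$ and $Q$ by $Q(E)$ in \eqref{convert}.

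\section{Crofton Formulae}\label{sec:results}

Whenever $k$-flats are involved, we assume $1\le k<n$ and $0\le j\le k$, and we write
\[
q:=n-k,\qquad m:=n-k+j,\qquad (\Cr_k\Phi)(K,\beta):=\int_{A(n,k)}\Phi(K\cap E,\beta)\,\mu_k(\intd E).
\]
Our formulae are identities between measures. Integrating the tensor power $x^r$ against both sides gives the translation covariant versions, so the index $r$ in \eqref{HWintegral} needs no separate treatment.

\subsection{Crofton Formulae with Polynomial Weights}

For a positive definite matrix $\Sigma=I+B$ and $L\in G(n,k)$ let
\[
w_\Sigma(L):=(\det\Sigma)^{\frac{k+1}2}\det(\Sigma|_L)^{-\frac{n+1}2},
\]
where $\Sigma|_L$ is the restriction of the quadratic form to $L$. Let $w_i(L;B)$ be the part of degree $i$ in the Taylor series of $w_\Sigma(L)$ at $B=0$. As $\det(\Sigma|_L)=\det(I+Bp_L)$, it is a \emph{polynomial weight}, that is, a polynomial in the entries of $p_L$.

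\begin{theorem}\label{thm:main}
Let $K\in\cK^n$, let $\sigma$ be a symbol which is homogeneous of degree $s$ in $\xi$, and put
\[
\rho_0:=\Sigma^{\wedge(q-1)}\wedge\sum_{\alpha=1}^n(\Sigma\xi\otimes e_\alpha)\wedge\partial_\alpha\sigma,\qquad
\rho_1:=\Sigma^{\wedge(q-1)}\wedge(\Sigma\xi\otimes\xi)\wedge\sigma .
\]
Then, as an identity of formal power series in $B=\Sigma-I$,
\begin{align*}
&\int_{A(n,k)}w_\Sigma(L(E))\,\Psi_j[\sigma](K\cap E,\beta)\,\mu_k(\intd E)\\
&\qquad=-\sum_{l\ge0}b_l\,\Psi_m\Bigl[\langle B\xi,\xi\rangle^l\Bigl(\rho_1+\frac{m+s+2l}{j+s}\,\rho_0\Bigr)\Bigr](K,\beta),
\end{align*}
where
\[
b_l:=\frac{(\frac q2)_l}{2^{q+l}\,l!}\,\frac{\Gamma(\frac{k+1}2)\,\Gamma(\frac{j+s}2+1)}{\Gamma(\frac{n+1}2)\,\Gamma(\frac{m+s}2+l+1)}.
\]
The functions $w_i(\cdot\,;B)$, for $i\in\N_0$ and symmetric $B$, span all polynomial weights on $G(n,k)$.
\end{theorem}

If $s=0$, then $\rho_0=0$ and the corresponding term is omitted, also for $j=0$. Comparing the parts of degree $i$ gives the Crofton formula for the weight $w_i(\cdot\,;B)$, to which only the summands with $i-q\le l\le i$ contribute. By Lemma~\ref{lem:hermite}(b), the theorem is both an intrinsic and an extrinsic formula.

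\subsection{Some Special Cases}

Matrices $B$ of rank one lead to the weights in \eqref{HWintegral}.

\begin{theorem}\label{thm:Q}
Let $K\in\cK^n$ and $i,p,s\in\N_0$ with $p\le j$. Then
\begin{align*}
&\int_{A(n,k)}Q(E)^i\,\Psi_j^{s,p}(K\cap E,\beta)\,\mu_k(\intd E)\\
&\qquad=\sum_{l=0}^i\delta_l\,Q^{i-l}\Bigl(\Psi_m^{s+2l,p}(K,\beta)+\frac{\kappa_l}{m-p}\,\widehat\Psi_m^{s+2l-2,p+1}(K,\beta)\Bigr),
\end{align*}
where
\begin{align*}
\delta_l&:=\frac{(-1)^l(\frac q2)_l}{2^{q+l}}\binom il\frac{(m-p)!}{(j-p)!}\,
\frac{\Gamma(\frac{k+1}2+i-l)\,\Gamma(\frac{j+s}2+1)}{\Gamma(\frac{n+1}2+i)\,\Gamma(\frac{m+s}2+l+1)},\\
\kappa_l&:=\varrho\,q(s+2l-1)+2(1-\varrho)\,l(m+1),
\end{align*}
with $\varrho:=s/(j+s)$ for $s>0$ and $\varrho:=0$ for $s=0$.
\end{theorem}

Note that $\kappa_l=0$ if $s+2l<2$. The cases $j=k$ and $k=1$ are included. For $p=0$, Theorem~\ref{thm:Q} and the intrinsic form of \eqref{convert} evaluate \eqref{HWintegral}; sums reappear in the coefficients only through this change of basis.

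Without a weight, two terms remain. We write $\nabla^2\sigma:=\sum_{\alpha,\alpha'}(e_\alpha\otimes e_{\alpha'})\wedge\partial_\alpha\partial_{\alpha'}\sigma$.

\begin{corollary}\label{cor:two}
Let $\sigma$ be homogeneous of degree $s$ with values in $\cD^p$, $p\le j$. Then
\[
\Cr_k\Psi_j[\sigma]=\eta_{s,p}\,\Psi_m\Bigl[\sigma+\frac{q}{(m-p)(j+s)}\nabla^2\sigma\Bigr],
\]
where the second term is omitted for $s=0$, and
\[
\eta_{s,p}:=\frac{(m-p)!}{2^q(j-p)!}\,\frac{\Gamma(\frac{k+1}2)\,\Gamma(\frac{j+s}2+1)}{\Gamma(\frac{n+1}2)\,\Gamma(\frac{m+s}2+1)}.
\]
\end{corollary}

By Legendre's duplication formula, $\eta_{0,0}$ is the constant $\alpha_{njk}$ in \eqref{classical}. The cases $p\in\{0,1\}$ cover the measures on convex bodies treated in \cite{HW3}.

\subsection{Completeness}

The next theorem shows that no tensor-valued curvature measure has been left out.

\begin{theorem}\label{thm:char}
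Let $j\in\{0,\dots,n\}$. Every tensorial curvature measure of degree $j$ is of the form $\Psi_j[\sigma]$. In particular, it is smooth.
\end{theorem}

This applies to intrinsic functionals as well. Suppose that each $L\in G(n,k)$ carries a $T$-valued curvature measure $\Phi_L$ of degree $j$, and that the family is $O(n)$ covariant. By Theorem~\ref{thm:char} in $L$ and Lemma~\ref{lem:hermite}(b), $\Phi_L$ is the restriction of some $\Psi_j[\sigma_L]$. Among the $T$-valued symbols with this property and with degree below a fixed bound, choose the one of least norm. Then $L\mapsto\sigma_L$ is equivariant, hence polynomial in $p_L$. So Theorem~\ref{thm:main} gives the Crofton integral of the family.

For symmetric tensors we obtain the characterization asked for in \cite[Section~1.2]{SW}, in the translation invariant case.

\begin{corollary}\label{cor:sym}
Every $O(n)$ covariant curvature measure with values in $\T^p$ is a linear combination of the measures $Q^z\phi_j^{0,s,\eps}$ with $j<n$, $\eps\in\{0,1\}$ and $2z+s+2\eps=p$ and, for even $p$, of $Q^{p/2}\cH^n(K\cap\beta)$.
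\end{corollary}

The topology used in \cite{SW} is that of uniform convergence of $\int g\,\intd\Phi(K,\cdot)$ for $K$ in a bounded set and $g$ in a compact subset of $C_0(\R^n)$.

\begin{corollary}\label{cor:dense}
In each degree $j$, the smooth curvature measures are dense in the space of all curvature measures.
\end{corollary}

\subsection{The Diagonal Form}

Put $z_\alpha:=e_{2\alpha-1}+\sqrt{-1}\,e_{2\alpha}$ for $1\le\alpha\le n/2$, and $z_{(n+1)/2}:=e_n$ if $n$ is odd. Let $\ell:=\langle z_1,\xi\rangle$, $Z_0:=1$ and
\[
Z_r:=z_1\wedge\dots\wedge z_r,\qquad
Z_r':=\sum_{\alpha=1}^r(-1)^{\alpha-1}\langle z_\alpha,\xi\rangle\,z_1\wedge\dots\wedge z_{\alpha-1}\wedge z_{\alpha+1}\wedge\dots\wedge z_r .
\]
We define three families of measures $\Psi_j[\sigma]$ by the following table.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|c|c}
measure & symbol $\sigma$ & interval & multiplier\\ \hline
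$X_j^{s,r}$ & $\ell^s\,Z_r\otimes Z_r$ & $[r,\,n-r]$ & $\eta_{s,r}$\\
$Y_j^{s,r}$ & $\ell^s\bigl(Z_r'\otimes Z_r'+(s+r)Z_r\otimes Z_r\bigr)$ & $[r-1,\,n-r-1]$ & $\eta_{s+2,r-1}$\\
$W_j^{s,r}$ & $\ell^s\,Z_{r+1}'\otimes Z_r$ & $[r,\,n-r-1]$ & $\eta_{s+1,r}$
\end{tabular}
\end{center}
Here $s\ge0$, and $r\ge1$ is such that the interval is non-empty. In addition we admit $X_j^{0,0}$ and $W_j^{0,0}$.

\begin{theorem}\label{thm:diag}
A measure $U_j$ in the table is non-zero if and only if $j$ lies in its interval. Each non-zero one generates an irreducible $O(n)$-module, and $\cC_j$ is the direct sum of these modules. If $j$ lies in the interval and $\eta>0$ is the multiplier, then
\[
\Cr_kU_j=\eta\,U_m .
\]
\end{theorem}

For $j=k-1$, the type $r=1$ corresponds to the $\psi$-representation in \cite{HW1}. The global form of the case $r=1$ goes back to \cite{BH}.

\begin{corollary}\label{cor:inj}
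The operator $\Cr_k$ is injective on the space of all curvature measures of degree $j$ if and only if $k\ge2j+2$. It maps $\cC_j$ onto $\cC_m$ if and only if $k\le2j$.
\end{corollary}

Thus $\Cr_k:\cC_j\to\cC_m$ is never bijective, and for $k=2j+1$ it is neither injective nor surjective.

\section{Proofs of the Crofton Formulae}\label{sec:proofs}

\subsection{Auxiliary Integral Formulae}

The first lemma is the usual translative step (compare \cite[Section~4.4]{Schneider14}).

\begin{lemma}\label{lem:poly}
Let $P$ be a polytope, $w$ a continuous function on $G(n,k)$ and $h:=\sigma(D)\gamma$. Then
\begin{align*}
&\int_{A(n,k)}w(L(E))\,\Psi_j[\sigma](P\cap E,\beta)\,\mu_k(\intd E)\\
&\qquad=(2\pi)^{j/2}\sum_{F\in\cF_m(P)}\cH^m(F\cap\beta)\int_{N(P,F)}J(y)(F)\,\intd y,
\end{align*}
where
\[
J(y):=\int_{G(n,k)}w(L)\,(e_{L^\perp}\otimes e_{L^\perp})\wedge\int_{L^\perp}h(y+z)\,\intd z\,\nu_k(\intd L).
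\]
\end{lemma}

\begin{proof}
For almost all $L$ and $t\in L^\perp$, the $j$-faces of $P\cap(L+t)$ are the non-empty sets $F\cap(L+t)$ with $F\in\cF_m(P)$. Such a face has the direction $F\cap L$, and its normal cone is the direct sum $N(P,F)+L^\perp$. The projection $F\to L^\perp$ and the addition map on $F^\perp\times L^\perp$ both have the Jacobian $[F,L]$. After integration over $t$, the face $F$ therefore contributes
\[
(2\pi)^{j/2}\,\cH^m(F\cap\beta)\,[F,L]^2\int_{N(P,F)}\int_{L^\perp}h(y+z)(F\cap L)\,\intd z\,\intd y.
\]
Now use \eqref{ruleL} and integrate over $L$. Fubini's theorem applies because the integral of $\|h\|$ over an affine subspace is bounded independently of the subspace.
\end{proof}

Next we realize the weight $w_\Sigma$ by Gaussian vectors. Put $c:=\Gamma(\frac{k+1}2)/\Gamma(\frac{n+1}2)$.

\begin{lemma}\label{lem:gauss}
Let $X_1,\dots,X_q$ be independent with density $\gamma_\Sigma$, and let $X:=X_1\wedge\dots\wedge X_q$. For every integrable function $g$ on $G(n,k)$,
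\[
\int_{G(n,k)}w_\Sigma\,g\,\intd\nu_k=2^{-q/2}c\;\E\bigl[\|X\|\,g(\{X_1,\dots,X_q\}^\perp)\bigr].
\]
\end{lemma}

\begin{proof}
By the linear Blaschke--Petkantschin formula \cite[Theorem~7.2.1]{SWeil}, the expectation is a constant, independent of $\Sigma$ and $g$, times
\[
(\det\Sigma)^{-\frac q2}\int_{G(n,k)}g(L)\int_{(L^\perp)^q}\|x_1\wedge\dots\wedge x_q\|^{k+1}e^{-\frac12\sum_i\langle\Sigma^{-1}x_i,x_i\rangle}\,\intd x\,\nu_k(\intd L).
\]
A linear substitution shows that the inner integral is a constant times $\det(\Sigma^{-1}|_{L^\perp})^{-(n+1)/2}$. Since $\det(\Sigma^{-1}|_{L^\perp})=\det(\Sigma|_L)/\det\Sigma$, the assertion holds up to a constant. For $\Sigma=I$, the variable $\|X\|$ is a product of independent chi variables with $n,n-1,\dots,k+1$ degrees of freedom. Hence $\E\|X\|=2^{q/2}/c$, which determines the constant.
\end{proof}

The last lemma allows us to simplify symbols.

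\begin{lemma}\label{lem:rel}
Let $S$ be positive definite, $\rho$ a symbol and $b:\R^n\to\R^n$ a polynomial map. Put
\[
\tau:=(b\otimes S\xi)\wedge\rho+\sum_\alpha\partial_\alpha\bigl((b\otimes e_\alpha)\wedge\rho\bigr).
\]
Then $(\tau(D)\gamma_S)(y)(F)=0$ whenever $y\perp F$. The same holds with $S\xi\otimes b$ and $e_\alpha\otimes b$ in place of $b\otimes S\xi$ and $b\otimes e_\alpha$.
\end{lemma}

\begin{proof}
We have $y\gamma_S=SD\gamma_S$. By the product rule, every polynomial $\chi$ satisfies
\[
y_\alpha\,\chi(D)\gamma_S=\bigl((S\xi)_\alpha\chi+\partial_\alpha\chi\bigr)(D)\gamma_S .
\]
Thus $\tau(D)\gamma_S=\sum_\alpha y_\alpha\,((b\otimes e_\alpha)\wedge\rho)(D)\gamma_S$, and \eqref{ruley} applies.
\end{proof}

\subsection{The Proofs for the Weighted Formulae}

\begin{proof}[Proof (Theorem~\ref{thm:main})]
We begin with a polytope and compute the function $J$ of Lemma~\ref{lem:poly} for $w=w_\Sigma$. The parametrization $r\mapsto\sum_ir_iX_i$ of the span of the $X_i$ has the Jacobian $\|X\|$. Hence Lemma~\ref{lem:gauss} gives
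\[
J(y)=2^{-q/2}c\int_{\R^q}\E\Bigl[(X\otimes X)\wedge h\Bigl(y+\sum_ir_iX_i\Bigr)\Bigr]\intd r .
\]
The interchange of $\E$ and $\int_{\R^q}$ is allowed since $\E\|X\|<\infty$ and the integrals of $\|h\|$ over flats are bounded. In $\cD$, the element $X\otimes X$ is the product of the $X_i\otimes X_i$. For a Schwartz function $g$, two Gaussian integrations by parts yield
\[
\E\bigl[(X_i\otimes X_i)\,g(y+r_iX_i)\bigr]=(\Sigma+r_i^2\,\Sigma D\otimes\Sigma D)\,\E\,g(y+r_iX_i).
\]
Moreover, $(\Sigma\xi\otimes\Sigma\xi)^{\wedge2}=0$. With $t:=\|r\|^2$ and $S:=I+t\Sigma$, the expectation in $J(y)$ therefore equals $\tau_t(D)\gamma_S(y)$, where
\[
\tau_t:=\Sigma^{\wedge(q-1)}\wedge(\Sigma+t\,\Sigma\xi\otimes\Sigma\xi)\wedge\sigma .
\]
For $b=\Sigma\xi$ and $\rho=\Sigma^{\wedge(q-1)}\wedge\sigma$, the symbol $\tau$ of Lemma~\ref{lem:rel} is $\tau_t+\rho_0+\rho_1$. Passing to polar coordinates in $\R^q$, we conclude for $y\perp F$ that
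\begin{equation}\label{J}
J(y)(F)=-\frac{(2\pi)^{q/2}\,c}{2^q\,\Gamma(\frac q2)}\int_0^\infty t^{\frac q2-1}\bigl((\rho_0+\rho_1)(D)\gamma_S\bigr)(y)(F)\,\intd t .
\end{equation}

Let $N$ be a cone of dimension $n-m$, and let $\rho$ be a symbol which is homogeneous of degree $d$ with $j+d>0$. We have $S=(1+t)(I+\theta B)$ with $\theta:=t/(1+t)$. Rescaling $y$ produces the factor $(1+t)^{-(m+d)/2}$, so that
\begin{equation}\label{beta}
\int_0^\infty t^{\frac q2-1}\int_N\rho(D)\gamma_S\,\intd y\,\intd t
=\int_0^1\theta^{\frac q2-1}(1-\theta)^{\frac{j+d}2-1}\int_N\rho(D)\gamma_{I+\theta B}\,\intd y\,\intd\theta .
\end{equation}
These integrals converge absolutely, and the right side is smooth in $B$ near $0$. By the heat equation, the Taylor series of $\gamma_{I+\theta B}$ in $B$ is $\sum_l\theta^l(2^ll!)^{-1}\langle BD,D\rangle^l\gamma$. Evaluating the Beta integrals, we find that \eqref{beta}, divided by $\Gamma(\frac q2)$, has the expansion
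\[
\sum_{l\ge0}\frac{(\frac q2)_l}{2^l\,l!}\,\frac{\Gamma(\frac{j+d}2)}{\Gamma(\frac{m+d}2+l)}\int_N\langle BD,D\rangle^l\rho(D)\gamma\,\intd y .
\]
We apply this to $\rho_1$ with $d=s+2$ and, if $s>0$, to $\rho_0$ with $d=s$. Inserting the result into \eqref{J} and Lemma~\ref{lem:poly} proves the formula for polytopes.

For a general body $K$, choose polytopes $P_\nu$ decreasing to $K$. For every flat $E$, either $P_\nu\cap E\to K\cap E$, or $K\cap E=\emptyset$ and $P_\nu\cap E$ is eventually empty. The total variations are uniformly bounded. In each degree in $B$, weak continuity and dominated convergence thus give the identity for continuous test functions, and hence for Borel sets.

It remains to consider the span $\mathcal W$ of the weights $w_i(\cdot\,;B)$. Let $g\in L^2(G(n,k))$ be orthogonal to $\mathcal W$. By analyticity, $\int w_\Sigma g\,\intd\nu_k=0$ for all positive definite $\Sigma$. With $M:=\sum_ix_i\otimes x_i$, Lemma~\ref{lem:gauss} turns this into
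\[
\int_{(\R^n)^q}\|x_1\wedge\dots\wedge x_q\|\,g(\ker M)\,e^{-\frac12\tr(\Sigma^{-1}M)}\,\intd x=0 .
\]
The factor in front of the exponential is a function of $M$, so the uniqueness theorem for Laplace transforms gives $g=0$. Thus $\mathcal W$ is dense. It is rotation invariant and consists of polynomials, so it is the sum of its isotypic components. The isotypic components of $L^2(G(n,k))$ have finite dimension. Hence $\mathcal W$ contains all of them, and therefore all polynomial weights.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm:Q})]
In Theorem~\ref{thm:main} we take $B=t\,a\otimes a$ and $\sigma=x^sA$, where $x:=\langle a,\xi\rangle$ and $A:=\zeta\otimes\zeta$. Then $\langle B\xi,\xi\rangle=tx^2$. Put
\[
U:=I^{\wedge q}\wedge A,\qquad V:=I^{\wedge(q-1)}\wedge(a\otimes a)\wedge A,\qquad d:=s+2l,
\]
and write $\equiv$ for symbols with the same image under $\Psi_m$. As $a\wedge a=0$, Lemma~\ref{lem:rel} with $S=I$ gives for $d\ge1$
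\begin{align*}
x^{d-1}\,\Sigma^{\wedge(q-1)}\wedge(\Sigma\xi\otimes a)\wedge A
&=x^{d-1}\,I^{\wedge(q-1)}\wedge((\xi+txa)\otimes a)\wedge A\\
&\equiv\bigl(tx^d-(d-1)x^{d-2}\bigr)V=:R_d .
\end{align*}
Put $R_0:=0$. Then $x^{2l}\rho_0\equiv sR_d$. Using Lemma~\ref{lem:rel} with $b=\Sigma\xi$, and $\Sigma^{\wedge q}\wedge A=U+qtV$, we also get
\[
x^{2l}\rho_1\equiv-x^d(U+qtV)-d\,R_d .
\]
Since $d-\varrho(m+d)=2l-\varrho(q+2l)$, the $l$th summand in Theorem~\ref{thm:main}, including the sign, is the image under $\Psi_m$ of
\[
b_lt^l\Bigl(x^dU+(1-\varrho)(q+2l)\,t\,x^dV-(d-1)\bigl(2l(1-\varrho)-\varrho q\bigr)x^{d-2}V\Bigr).
\]
For $l\ge1$ we have $(q+2l-2)b_{l-1}=2l(m+d)b_l$. Collecting powers of $t$, we see that the coefficient of $t^l$ in the whole sum is
\[
b_l\,\Psi_m\bigl[x^dU+\kappa_lx^{d-2}V\bigr]
=b_l\,\frac{(m-p)!}{(j-p)!}\Bigl(\Psi_m^{d,p}+\frac{\kappa_l}{m-p}\widehat\Psi_m^{d-2,p+1}\Bigr),
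\]
where \eqref{ruleI} was used. Finally,
\[
(1+tQ(E))^{-\frac{n+1}2}=(1+tQ)^{-\frac{k+1}2}\,w_\Sigma(L(E)).
\]
Comparing the coefficients of $t^i$ shows that the $l$th term has to be multiplied by
\[
(-1)^l\,\frac{i!}{(i-l)!}\,\frac{(\frac{k+1}2)_{i-l}}{(\frac{n+1}2)_i}\,Q^{i-l},
\]
which yields the coefficient $\delta_l$.
\end{proof}

Corollary~\ref{cor:two} follows from the case $i=0$ by linearity, because $\nabla^2(x^sA)=s(s-1)x^{s-2}(a\otimes a)\wedge A$ and both sides depend only on the part of $\sigma$ which is symmetric in the two factors of $\cD^p$.

\section{The Proofs for the Characterization}\label{sec:char}

We first produce a density and then determine its dependence on the face. The Riemann sums in the next proof are modeled on Schneider's characterization of spherical Lebesgue measure \cite{Schneider78}.

\begin{lemma}\label{lem:density}
Let $\Phi$ be a covariant $T$-valued curvature measure of degree $j<n$. Then $\Phi$ has a continuous density $f$, and $f(\vartheta u,\vartheta F)=\vartheta f(u,F)$ for $\vartheta\in O(n)$.
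\end{lemma}

\begin{proof}
Choose an invariant Euclidean norm on $T$. The function $\varphi$ in \eqref{KW} satisfies $\varphi(\vartheta N)=\vartheta\varphi(N)$. Fix $F\in G(n,j)$, a $j$-dimensional cube $C\subset F$, and let $\mathbb S$ be the unit sphere of $F^\perp$.

A finite arrangement of linear hyperplanes in $F^\perp$ divides this space into chambers $N_1,\dots,N_r$. Let $Z\subset F^\perp$ be a zonotope in the unit ball generated by normal vectors of these hyperplanes. The $N_i$ are the normal cones of $Z+C$ at the faces $x+C$, where $x$ runs through the vertices of $Z$. The bound for the total variation of $\Phi(Z+C,\cdot)$ shows that $\sum_i\|\varphi(N_i)\|$ is bounded independently of the arrangement.

For a full-dimensional polyhedral cone $N\subset F^\perp$, let $v(N)$ be the supremum of $\sum_{N_i\subset N}\|\varphi(N_i)\|$ over the arrangements containing the facet hyperplanes of $N$. These sums increase under refinement, as $\varphi$ is a simple valuation. Hence $v$ is finite, additive under subdivision and $O(F^\perp)$ invariant. For $g\in C(\mathbb S)$, the Riemann sums $\sum_ig(u_i)v(N_i)$ with $u_i\in N_i\cap\mathbb S$ converge under refinement. The limit is a positive invariant functional, so it equals $c'\int_{\mathbb S}g\,\intd\cH^{n-j-1}$ for some $c'\ge0$. Approximating the indicator function of $N\cap\mathbb S$ from above gives
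\[
\|\varphi(N)\|\le v(N)\le c'\,\cH^{n-j-1}(N\cap\mathbb S).
\]
Therefore $\varphi$ extends to a bounded linear map on $L^1(\mathbb S)$, and it has a unique density $f(\cdot,F)\in L^\infty(\mathbb S,T)$.

By uniqueness and Fubini's theorem, this density agrees almost everywhere with the average of $\vartheta^{-1}f(\vartheta\,\cdot,F)$ over $\vartheta\in O(F^\perp)$. The average is equivariant and hence continuous, and we take it as $f(\cdot,F)$. Uniqueness now gives equivariance under $O(n)$. This group is transitive on the pairs $(u,F)$, so $f$ is continuous.
\end{proof}

The following proposition does not use covariance.

\begin{proposition}\label{prop:quadric}
Let $\Phi$ be a curvature measure of degree $j<n$ with a continuous density $f$. Then, for each $u\in\Sn$, the function $f(u,\cdot)$ on the $j$-dimensional subspaces of $u^\perp$ is a Pl\"ucker quadric.
\end{proposition}

\begin{proof}
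We may assume $u=-e_n$ and $d:=n-1-j\ge1$, and we identify $u^\perp$ with $\R^{n-1}$. Define a continuous function on $(\R^{n-1})^d$ by
\[
G(w_1,\dots,w_d):=\|w_1\wedge\dots\wedge w_d\|^2\,f\bigl(u,\{w_1,\dots,w_d\}^\perp\cap u^\perp\bigr),
\]
with the value $0$ for dependent vectors. Let $w_1,\dots,w_r\in\R^{n-1}$. For a set $J$ of $d$ indices, write $w_J$ for the wedge product and $G_J$ for the value of $G$ at the corresponding vectors. We claim that
\begin{equation}\label{claim}
\sum_{|J|=d}G_J\quad\text{depends only on the function}\quad v_0(x):=\frac12\sum_{i=1}^r\langle w_i,x\rangle^2 .
\end{equation}

Zero vectors can be discarded. For $0<\eps\le1$ let $\theta_\eps$ be the piecewise linear interpolation of $t^2/2$ at the points of $\eps\Z$, and put $v_\eps(x):=\sum_i\theta_\eps(\langle w_i,x\rangle)$. Let $\delta>0$ be so small that $\delta v_\eps<1$ on $[-1,1]^{n-1}$ for all $\eps\in[0,1]$, and set
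\[
P_{\eps,\delta}:=\{(x,t):x\in[-1,1]^{n-1},\ \delta v_\eps(x)\le t\le3\}.
\]
For $\eps>0$ this is a polytope, and $P_{\eps,\delta}\to P_{0,\delta}$ as $\eps\to0$. Fix a continuous function $g\ge0$ with support in the open cube and integral $1$. Let $\Lambda(\eps,\delta)$ be the integral of $g(x)\min\{1,(2-t)^+\}$ with respect to $\Phi(P_{\eps,\delta},\cdot)$.

For $\eps>0$, only the $j$-faces in the graph of $\delta v_\eps$ contribute to $\Lambda(\eps,\delta)$. They lie above the $j$-dimensional cells $C$ of the arrangement of the hyperplanes $\langle w_i,x\rangle\in\eps\Z$. Let $J_C$ be the set of indices $i$ for which $C$ lies in such a hyperplane. The slope of $\theta_\eps$ jumps by $\eps$ at each node. On the relative interior of $C$, the subdifferential of $v_\eps$ is therefore a translate $Z_C$ of the zonotope $\eps\sum_{i\in J_C}[0,w_i]$, and
\[
\cH^d(Z_C)=\eps^d\sum_{J\subset J_C,\,|J|=d}\|w_J\| .
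\]
The normal cone at the face above $C$ is generated by $\{(\delta z,-1):z\in Z_C\}$. The sets $Z_C$ are bounded uniformly in $\eps$ and $C$. As $\delta\to0$, the lifting of $C$ to the face and the map $\delta z\mapsto(\delta z,-1)/\|(\delta z,-1)\|$ thus have Jacobians tending uniformly to $1$. By the uniform continuity of $f$, the face contributes
\[
\delta^d\,\cH^d(Z_C)\,\bigl(f(u,C)+o(1)\bigr)\int_Cg\,\intd\cH^j ,
\]
where $o(1)\to0$ as $\delta\to0$, uniformly in $\eps$ and $C$.

Fix $J$ with $w_J\ne0$. The cells with $J\subset J_C$ tile the set of all $x$ with $\langle w_i,x\rangle\in\eps\Z$ for $i\in J$. This set is a lattice of parallel $j$-flats of covolume $\eps^d/\|w_J\|$. Hence
\[
\eps^d\sum_{C:\,J\subset J_C}\int_Cg\,\intd\cH^j\longrightarrow\|w_J\|\qquad(\eps\to0).
\]
We let first $\eps\to0$, using the weak continuity of $\Phi$, and then $\delta\to0$. This gives
\[
\sum_{|J|=d}G_J=\lim_{\delta\to0}\delta^{-d}\Lambda(0,\delta),
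\]
and the right side depends only on $v_0$. So \eqref{claim} is proved.

The two families
\[
w,\ w',\ w_2,\dots,w_d\qquad\text{and}\qquad\frac{w+w'}{\sqrt2},\ \frac{w-w'}{\sqrt2},\ w_2,\dots,w_d
\]
have the same function $v_0$. The terms of \eqref{claim} containing both of the first two vectors agree, since the wedge product of these vectors changes only its sign. The remaining terms give the parallelogram law for $G(\cdot,w_2,\dots,w_d)$. Being continuous and symmetric, $G$ is therefore a quadratic form in each argument, and hence a polynomial. It is invariant under the action of $SL(d)$ on $d$-tuples of vectors. By the first fundamental theorem of invariant theory \cite{Weyl}, it is a polynomial in the coordinates of $w_1\wedge\dots\wedge w_d$, and by homogeneity a quadratic form in them. Applying the Hodge star operator of $u^\perp$ yields the assertion.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm:char})]
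For $j=n$ the assertion follows from \eqref{KW}. Let $j<n$, and let $\Phi$ be covariant with values in $T$. By Lemma~\ref{lem:density} and Proposition~\ref{prop:quadric}, for each $u\in\Sn$ there is some $A(u)\in\cD^j\otimes T$ with $f(u,F)=A(u)(F)$ for all $F\subset u^\perp$. Choose the unique one of least Hermitian norm. Then $A(\vartheta u)=\vartheta A(u)$. The components of $A$ thus span a finite-dimensional invariant space of continuous functions on $\Sn$, so they are finite sums of spherical harmonics. By Lemma~\ref{lem:hermite}(a), each component of $\Phi$ agrees with some $\Psi_j[\sigma]$ on polytopes, and by continuity on $\cK^n$.
\end{proof}

\begin{proof}[Proof (Corollary~\ref{cor:sym})]
It suffices to consider a measure of degree $j<n$. Its density $f(u,F)$ is a polynomial in $a$ which is invariant under $O(F)\times O(F^\perp\cap u^\perp)$. Hence $f=\sum_lf_l\,Q(F)^l$, where the $f_l$ are polynomials in $Q$ and $\langle a,u\rangle$. By covariance, their coefficients can be taken independent of $(u,F)$. For $j\in\{0,n-1\}$, the tensor $Q(F)$ can be eliminated. Otherwise, turn one vector of an orthonormal basis of $F$ by the angle $t$ towards a unit vector of $F^\perp\cap u^\perp$. By Proposition~\ref{prop:quadric}, $f$ becomes a trigonometric polynomial in $t$ of degree at most $2$. The largest $l$ with $f_l\ne0$ produces the degree $2l$ for generic $a$, so $l\le1$.
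\end{proof}

\begin{proof}[Proof (Corollary~\ref{cor:dense})]
Let $\chi_\nu$ be the probability density on $O(n)$ which is proportional to $(n+\tr\vartheta)^\nu$. For a curvature measure $\Phi$ of degree $j$ put
\begin{equation}\label{average}
\Phi_\nu(K,\cdot):=\int_{O(n)}\chi_\nu(\vartheta)\,(\vartheta\Phi)(K,\cdot)\,\intd\vartheta .
\end{equation}
This is again a curvature measure of degree $j$. It is tensorial since $\chi_\nu$ is a polynomial, and hence smooth by Theorem~\ref{thm:char}. The densities $\chi_\nu$ concentrate at the identity. The map $(\vartheta,K,g)\mapsto\int g\,\intd(\vartheta\Phi)(K,\cdot)$ is continuous, and thus uniformly continuous on compact sets. Therefore $\Phi_\nu\to\Phi$.
\end{proof}

\section{The Proofs for the Diagonal Form}\label{sec:diag}

We use three classical facts.
\begin{itemize}
\item[(R1)] The irreducible $O(n)$-modules $[\lambda]$ correspond to the partitions whose column lengths $c_1\ge c_2\ge\cdots$ satisfy $c_1+c_2\le n$. If $c_1\le(n+1)/2$, then the traceless tensor $Z_{c_1}\otimes Z_{c_2}\otimes\cdots$ generates $[\lambda]$ (see \cite{Weyl}).
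\item[(R2)] The restriction of $[\lambda]$ to $O(n-1)$ is the sum of the modules $[\mu]$ with $\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\cdots$, each taken once (see \cite{Proctor}).
\item[(R3)] The Pl\"ucker quadrics on $G(n-1,j)$ form the $O(n-1)$-module $\bigoplus_p[2^p]$, where $0\le p\le\min\{j,n-1-j\}$ and $2^p$ is the partition with $p$ parts equal to $2$ (see \cite{Kulkarni,Wannerer}).
\end{itemize}

\begin{proof}[Proof (Theorem~\ref{thm:diag})]
The measures $X_j^{s,r}$ and $Y_j^{s,r}$ are images of $Z_r\otimes Z_r\otimes z_1^{\otimes s}$ under equivariant linear maps, and $W_j^{s,r}$ is an image of $Z_{r+1}\otimes Z_r\otimes z_1^{\otimes s}$. By (R1), each of them is zero or generates an irreducible module. Its type is $[s+2,2^{r-1}]$ for $X$ and $Y$, and $[s+2,2^{r-1},1]$ for $W$. The measures $X^{0,0}_j$ and $W^{0,0}_j$ have the types $[0]$ and $[1]$. As $\cC_n$ is spanned by $X_n^{0,0}$, the first two assertions hold for $j=n$.

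Let $j<n$. By Theorem~\ref{thm:char} and Lemma~\ref{lem:hermite}(a), the space $\cC_j$ embeds, via densities, into the representation induced from the module in (R3). Frobenius reciprocity and (R2) show that only the types just listed can occur. The multiplicities of $[0]$ and $[1]$ are at most one. Those of $[s+2,2^{r-1}]$ and $[s+2,2^{r-1},1]$ are at most
\[
\mathbf 1\{r-1\le j\le n-r\}+\mathbf 1\{r\le j\le n-r-1\}
\qquad\text{and}\qquad\mathbf 1\{r\le j\le n-r-1\},
\]
respectively. In each case, the bound equals the number of measures of this type in the table whose interval contains $j$.

We show that these measures are linearly independent. This is clear for $r=0$, so let $r\ge1$. All symbols in the table are harmonic. By \eqref{polar}, the densities of $X_j^{s,r}$ and $Y_j^{s,r}$ are a common positive multiple of
\[
\ell^s(Z_r\otimes Z_r)(F)\qquad\text{and}\qquad\ell^s\bigl((n-j+s)Z_r'\otimes Z_r'+(s+r)Z_r\otimes Z_r\bigr)(F),
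\]
taken at $\xi=u$. For $u=e_1$ we have $\ell=1$ and $Z_r'=z_2\wedge\dots\wedge z_r$. Let $F\subset e_1^\perp$ be a coordinate subspace which contains $e_3,e_5,\dots,e_{2r-1}$ and is orthogonal to $e_4,e_6,\dots,e_{2r}$.
\begin{itemize}
\item If $r\le j\le n-r$, we can arrange $e_2\in F$. The two values are then $-1$ and $n-j-r$.
\item If $r-1\le j\le n-r-1$, we can arrange $e_2\perp F$. The two values are then $0$ and $n-j+s$.
\end{itemize}
Thus $X_j^{s,r}$ and $Y_j^{s,r}$ are non-zero on their intervals and independent on the intersection of the intervals. For $r\le j\le n-r-1$, let $F$ be spanned by $e_2+e_{2r+1}$, by $e_3,e_5,\dots,e_{2r-1}$, and by $j-r$ of the vectors $e_{2r+2},\dots,e_n$. At $u=e_1$ we get $(Z'_{r+1}\otimes Z_r)(F)=\pm\sqrt{-1}/2$, so $W_j^{s,r}\ne0$. All multiplicity bounds are therefore attained, which proves the decomposition of $\cC_j$.

Outside its interval, a measure vanishes because its type has multiplicity zero, with two exceptions. The measure $X^{s,r}_{r-1}$ vanishes because its symbol has values in $\cD^r$. The measure $Y^{s,r}_{n-r}$ is a multiple of $X^{s,r}_{n-r}$, as the multiplicity is one, and the first pair of values above shows that the factor is zero.

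It remains to apply Corollary~\ref{cor:two}. The symbols depend only on the variables $t_\alpha:=\langle z_\alpha,\xi\rangle$, so
\[
\nabla^2\sigma=\sum_{\alpha,\alpha'}(z_\alpha\otimes z_{\alpha'})\wedge\frac{\partial^2\sigma}{\partial t_\alpha\,\partial t_{\alpha'}}.
\]
For $r=0$ this is zero, so let $r\ge1$. For the symbol of $X$, the expression vanishes because $z_1\wedge Z_r=0$. For the symbol of $W$, only $\alpha'=r+1$ can contribute. The derivative with respect to $t_{r+1}$ is $\pm\ell^sZ_r\otimes Z_r$, and the expression vanishes for the same reason. This gives the multipliers of $X$ and $W$.

Next, $z_\alpha\wedge\partial Z_r'/\partial t_{\alpha'}=\mathbf 1\{\alpha=\alpha'\}Z_r$ for $\alpha,\alpha'\le r$. By Euler's relation,
\[
\nabla^2(\ell^sZ_r'\otimes Z_r')=\sum_{\alpha,\alpha'\le r}\frac{\partial^2(t_1^st_\alpha t_{\alpha'})}{\partial t_\alpha\,\partial t_{\alpha'}}\,Z_r\otimes Z_r=(s+r)(s+r+1)\,\ell^sZ_r\otimes Z_r .
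\]
Furthermore,
\[
\frac{\eta_{s,r}}{\eta_{s+2,r-1}}=\frac{(j-r+1)(m+s+2)}{(m-r+1)(j+s+2)},
\]
which is also the correct factor, namely $0$, when $j=r-1$ and $X_j^{s,r}=0$. Hence $\Cr_kY_j^{s,r}$ is $\eta_{s+2,r-1}$ times
\[
\Psi_m[\ell^sZ_r'\otimes Z_r']+(s+r)\,\frac{q(s+r+1)+(j-r+1)(m+s+2)}{(m-r+1)(j+s+2)}\,X_m^{s,r}.
\]
Since $m=j+q$, the fraction equals $1$, and this measure is $Y_m^{s,r}$.
\end{proof}

\begin{proof}[Proof (Corollary~\ref{cor:inj})]
By Theorem~\ref{thm:diag}, $\Cr_k$ is injective on $\cC_j$ if and only if every interval containing $j$ contains $m$. Such an interval has its right endpoint at least $n-j-2$, which is at least $m$ if $k\ge2j+2$. Now let $k\le2j+1$. If $2j\le n-2$, then $Y_j^{0,j+1}$ is a non-zero element of the kernel, and otherwise $W_j^{0,n-1-j}$ is one.

If $k\ge2j+2$ and $\Phi$ is any curvature measure of degree $j$ with $\Cr_k\Phi=0$, then the averages \eqref{average} satisfy $\Cr_k\Phi_\nu=0$, by the invariance of $\mu_k$. Thus $\Phi_\nu=0$ for all $\nu$, and $\Phi=0$.

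Similarly, $\Cr_k$ maps $\cC_j$ onto $\cC_m$ if and only if every interval containing $m$ contains $j$. Such an interval has its left endpoint at most $n-m=k-j$, which is at most $j$ if $k\le2j$. If $k\ge2j+1$, then the interval $[j+1,n-j-1]$ of $X^{0,j+1}$ contains $m$ but not $j$.
\end{proof}

\end{document}
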